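\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\CC}{CC}

\title{A short proof of F\'eray's cumulant bound\\ for Ewens random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\'eray proved that the events $\sigma(i)=s$ in an Ewens random permutation are nearly independent, in the sense that products of their indicators have small joint cumulants. We give a short proof of this bound, in full generality and with an explicit constant. We insert one variable for each pair of events into the formula for the joint moments. The cumulant then vanishes to high order at the origin, because it takes $c-1$ edges to connect $c$ points. We also give a shorter derivation of the central limit theorem for dashed patterns from the bound.
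\end{abstract}

\section{Introduction}

\subsection{Background}
Fix $\theta>0$ and write $[N]=\{1,\dots,N\}$. The Ewens measure \cite{Ew} gives a permutation $\sigma$ of $[N]$ with $\#(\sigma)$ cycles the probability
\begin{equation}\label{eq:ewens}
\frac{\theta^{\#(\sigma)}}{\theta(\theta+1)\cdots(\theta+N-1)}.
\end{equation}
Many statistics of $\sigma$ are polynomials of bounded degree in the indicators $B_{i,s}$ of the events $\sigma(i)=s$. Examples are the numbers of cycles of a given length, of exceedances, of adjacencies and of occurrences of a pattern. F\'eray \cite{F13} obtained limit laws for all of these from one estimate on joint cumulants, which he calls the main lemma. This note gives a simpler proof of that estimate.

Throughout, $\sigma$ has law \eqref{eq:ewens}, and we set
\[
x=N+\theta-1,\qquad \Theta=\max(1,\theta),\qquad (x)_n=x(x-1)\cdots(x-n+1).
\]

\subsection{A motivating example}
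Take three events $\sigma(i)=s$ that involve six different integers. Any $n$ of them hold together with probability $1/(x)_n$, so the joint cumulant of their indicators is
\[
\frac1{(x)_3}-\frac{3}{x\,(x)_2}+\frac2{x^3}=\frac{4}{x^3(x-1)(x-2)} .
\]
Each term on the left has order $N^{-3}$, but the sum has order $N^{-5}$. To see why, note that $x^3$ times the left-hand side is the value at $z_{12}=z_{13}=z_{23}=1/x$ of
\[
\frac1{(1-z_{12})(1-z_{13}-z_{23})}-\frac1{1-z_{12}}-\frac1{1-z_{13}}-\frac1{1-z_{23}}+2 .
\]
This function is zero whenever two of its variables are zero. Hence every monomial of its Taylor series contains at least two variables, which accounts for the extra factor $N^{-2}$. The same reasoning proves the general statement.

\subsection{The main lemma}
An \emph{arc} is a pair $(i,s)\in[N]^2$. We call $i$ its \emph{position}, $s$ its \emph{value}, and both of them its \emph{endpoints}. For a set $A$ of arcs, put $B_A=\prod_{(i,s)\in A}B_{i,s}$. Two sets of arcs \emph{touch} if some integer is an endpoint of an arc in each of them.

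To a list $A_1,\dots,A_\ell$ of nonempty sets of arcs we attach two numbers:
\begin{itemize}
\item $e$ is the cardinality of $A_1\cup\dots\cup A_\ell$;
\item $c$ is the number of connected components of the graph $G$ on $[\ell]$ in which $h$ and $h'$ are adjacent when $A_h$ and $A_{h'}$ touch.
\end{itemize}
We write $\kappa$ for the joint cumulant (see Section~\ref{sec:prelim}).

\begin{theorem}[main lemma, {\cite[Theorem 1.4]{F13}}]\label{thm:main}
Let $r\ge1$ and $C_r=(16\,\Theta\,r^3)^r$. For all $N\ge1$ and all nonempty sets of arcs $A_1,\dots,A_\ell$ with $|A_1|+\dots+|A_\ell|\le r$,
\[
\big|\kappa(B_{A_1},\dots,B_{A_\ell})\big|\le C_r\,N^{-e-c+1}.
\]
\end{theorem}

In \cite{F13} the data are two lists $\mathbf i,\mathbf s\in[N]^r$ and a set partition $\tau=(\tau_1,\dots,\tau_\ell)$ of $[r]$. To recover that formulation, take $A_h=\{(i_j,s_j):j\in\tau_h\}$. Then $B_{A_h}=\prod_{j\in\tau_h}B_{i_j,s_j}$, and $e$ and $c$ are the numbers denoted there by $\#(\CC(G_1(\mathbf i,\mathbf s)))$ and $\#(\CC(G_2(\mathbf i,\mathbf s))\vee\tau)$. The constant is left unspecified in \cite{F13}.

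\subsection{Application}
A \emph{dashed pattern} \cite{BS} consists of a permutation $\nu$ of $[p]$ and a set $X\subseteq[p-1]$. Let $O_N$ be the number of its occurrences in $\sigma$. These are the lists $i_1<\dots<i_p$ such that $i_{j+1}=i_j+1$ for all $j\in X$, and $\sigma(i_1),\dots,\sigma(i_p)$ are ordered like $\nu(1),\dots,\nu(p)$. The following is the principal application of the main lemma.

\begin{theorem}[{\cite[Theorem 1.8]{F13}}]\label{thm:patterns}
Put $k=p-|X|$. For any coupling of the Ewens permutations of sizes $N=1,2,\dots$, the ratio $O_N/N^k$ tends almost surely to $1/(p!\,k!)$. Moreover, there is a number $V\ge0$ such that
\[
Z_N:=\sqrt N\left(\frac{O_N}{N^k}-\frac1{p!\,k!}\right)\longrightarrow\mathcal N(0,V)
\qquad\text{in distribution.}
\]
\end{theorem}

We deduce it from Theorem~\ref{thm:main} by a direct count, which replaces the two lemmas on quotient graphs in \cite[Section 3]{F13}.

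\subsection{Comparison with other methods}
Once the joint moments are known, the original proof of Theorem~\ref{thm:main} has three stages \cite[Sections 2.2--2.4]{F13}. First, smallness of cumulants is related to a quasi-factorization property of moments. Second, this property is checked for distinct indices, by an induction and a cancellation lemma; F\'eray notes that this case is equivalent to a lemma of \'Sniady \cite{Sn}. Third, coincidences between indices are handled by cutting the partition lattice into slices and bounding truncated cumulants.

The theory of weighted dependency graphs \cite[Sections 5 and 8]{F18} reorganizes this argument around three general results: a reduction that groups strongly dependent variables, the quasi-factorization criterion, and stability under products. Building on that theory, Even, Giraud and Verzelen \cite[Section 3]{EGV} obtain explicit constants for products over disjoint index sets, and they use its reduction step to deal with overlaps.

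The proof below needs none of these tools. It has no induction, and it does not treat distinct indices first. Repeated arcs, incompatible arcs and cycles are all covered by the same argument.

Its ingredients have precedents. The closest is the work of Cardin, Collins and Nagatsu \cite[Theorem 3.1]{CCN}. They expand $N^n/(N)_n$ as a sum over monotone words of transpositions, and apply inclusion--exclusion to compute centered moments for uniform permutations. The product in \eqref{eq:deformed} below is the generating function of these words, with one variable for each transposition. Such words come from the unitary Weingarten calculus \cite{MN}, where passing to cumulants imposes a connectivity condition (see for instance \cite{CGL}). Giving each pair its own coupling variable, so that only connected terms survive in a logarithm, is a classical device of cluster expansions \cite{BK,AR}. Our contribution is to index the variables by pairs of arcs of the union $A_1\cup\dots\cup A_\ell$, and to observe that the whole of Theorem~\ref{thm:main} then follows without computing any coefficient.

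Central limit theorems for dashed patterns have also been proved by other methods and in other models \cite{Ho,Ka,FK}. We do not discuss the positivity of $V$, for which see \cite{Ho} in the uniform case.

\subsection{Preliminaries: set partitions and cumulants}\label{sec:prelim}
Let $m$ be a complex-valued function on the subsets of $[\ell]$, with $m(\emptyset)=1$. Define
\begin{equation}\label{eq:kappa}
\kappa[m]:=[t_1\cdots t_\ell]\,\log\Big(\sum_{S\subseteq[\ell]}m(S)\prod_{h\in S}t_h\Big)
=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}m(S).
\end{equation}
Here $\pi$ runs over the set partitions of $[\ell]$, $|\pi|$ is the number of blocks, and the equality comes from expanding the formal logarithm. The joint cumulant $\kappa(Y_1,\dots,Y_\ell)$ is $\kappa[m]$ for $m(S)=\E\prod_{h\in S}Y_h$. It is symmetric and multilinear, and we write $\kappa_\ell(Y)$ when all its arguments equal $Y$.

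We use two standard facts.
\begin{itemize}
\item[(P1)] \emph{One has $\sum_\pi(|\pi|-1)!\le\ell^\ell$.} Indeed, a set partition with numbered blocks is determined by a map $[\ell]\to[\ell]$.
\item[(P2)] \emph{If $[\ell]=I\sqcup J$ with $I,J$ nonempty, and $m(S)=m(S\cap I)\,m(S\cap J)$ for all $S$, then $\kappa[m]=0$.} Indeed, the polynomial in \eqref{eq:kappa} then factors. Its logarithm is a series in $(t_h)_{h\in I}$ plus a series in $(t_h)_{h\in J}$, and neither contains $t_1\cdots t_\ell$.
\end{itemize}

\subsection{Outline of the paper}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:patterns} in Section~\ref{sec:patterns}.

\section{Proof of the main lemma}\label{sec:proof}

\subsection{Joint moments}
Call a set $A$ of arcs a \emph{partial permutation} if its arcs have distinct positions and distinct values. In that case put $w(A)=\theta^{\gamma}$, where $\gamma$ is the number of cycles, loops included, of the directed graph $([N],A)$. Otherwise put $w(A)=0$. Clearly $0\le w(A)\le\Theta^{|A|}$, and
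\begin{equation}\label{eq:mult}
\text{if $A$ and $A'$ do not touch, then}\quad A\cap A'=\emptyset\quad\text{and}\quad w(A\cup A')=w(A)\,w(A').
\end{equation}
The next formula is \cite[Lemma 2.1]{F13}. We prove it by the usual contraction of paths.

\begin{lemma}\label{lem:moments}
If $|A|\le N$, then $\E B_A=w(A)/(x)_{|A|}$.
\end{lemma}

\begin{proof}
If $A$ is not a partial permutation, both sides are zero. Otherwise $([N],A)$ consists of $\gamma$ cycles and $n=N-|A|$ directed paths, where an isolated vertex counts as a path. Extending $A$ to a permutation $\sigma$ means matching the ends of the paths with their beginnings. This is the choice of a permutation $\sigma'$ of the $n$ paths, and $\#(\sigma)=\gamma+\#(\sigma')$. Since \eqref{eq:ewens} is a probability measure in size $n$, the sum of $\theta^{\#(\sigma)}$ over all extensions is $\theta^\gamma\prod_{j=0}^{n-1}(\theta+j)$. Now divide by $\prod_{j=0}^{N-1}(\theta+j)$.
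\end{proof}

\subsection{One variable for each pair of arcs}
Fix $A_1,\dots,A_\ell$ as in Theorem~\ref{thm:main}, and note that $\ell,e,c\le r$. For $S\subseteq[\ell]$ put $A_S=\bigcup_{h\in S}A_h$, so that $\prod_{h\in S}B_{A_h}=B_{A_S}$.

Order the $e$ arcs of $A_{[\ell]}$ arbitrarily, and take a complex variable $z_{ab}$ for each pair $a<b$ of them. Define
\begin{equation}\label{eq:deformed}
m_z(S)=\frac{w(A_S)}{x^{|A_S|}}\prod_{b\in A_S}\Big(1-\sum_{a\in A_S,\ a<b}z_{ab}\Big)^{-1},
\qquad K(z)=\kappa[m_z].
\end{equation}
With $N$ held fixed, $K$ is a rational function of $z$ that is holomorphic near $0$.

\begin{lemma}\label{lem:order}
The Taylor series of $K$ at $0$ has no monomial of degree less than $c-1$.
\end{lemma}

\begin{proof}
Sets that share an arc touch. So each arc $a\in A_{[\ell]}$ determines one component of $G$, the one containing all $h$ with $a\in A_h$. View the variable $z_{ab}$ as an edge between the components of $a$ and $b$.

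A monomial of degree less than $c-1$ has too few edges to connect the $c$ components. Hence we can write $[\ell]=I\sqcup J$, where $I$ and $J$ are nonempty unions of components, so that the monomial contains no \emph{crossing} variable. By this we mean a variable with one index in $A_I$ and the other in $A_J$.

Set all crossing variables to zero. This leaves the coefficient of our monomial unchanged. For every $S$, the set $A_S$ is the union of $A_{S\cap I}$ and $A_{S\cap J}$, which do not touch, and each factor of the product in \eqref{eq:deformed} now involves arcs of only one of these two sets. Together with \eqref{eq:mult}, this gives
\[
m_z(S)=m_z(S\cap I)\,m_z(S\cap J).
\]
By (P2), $K$ has become identically zero. So the coefficient is zero.
\end{proof}

\subsection{End of the proof}
Write $\kappa=\kappa(B_{A_1},\dots,B_{A_\ell})$. If $N\le2r$, then (P1) gives $|\kappa|\le r^r\le r^r(2r)^{2r}N^{-e-c+1}$, which is enough. So assume $N>2r$. Then $x\ge2r$ and $x\ge N/2$.

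Let $f(u)$ be the value of $K$ when all the variables equal $u$. In that case
\[
m_z(S)=\frac{w(A_S)}{x^{|A_S|}}\prod_{j=0}^{|A_S|-1}\frac1{1-ju}.
\]
For $u=1/x$ this is $\E B_{A_S}$, by Lemma~\ref{lem:moments}. Therefore $f(1/x)=\kappa$.

On the disc $|u|\le1/(2r)$, each factor $1/(1-ju)$ has modulus at most $2$. Also, $e\le\sum_{S\in\pi}|A_S|\le r$ for every set partition $\pi$ of $[\ell]$. Thus \eqref{eq:kappa} and (P1) give
\[
|f(u)|\le r^r(2\Theta)^r\,x^{-e}\qquad\text{for }|u|\le 1/(2r).
\]
By Lemma~\ref{lem:order}, the rational function $f(u)/u^{c-1}$ has no pole in this disc, so its modulus is largest on the boundary circle. Evaluating it at $u=1/x$, we get
\[
|\kappa|\le r^r(2\Theta)^r\,x^{-e}\Big(\frac{2r}{x}\Big)^{c-1}\le(16\,\Theta\,r^2)^r\,N^{-e-c+1}.
\]
This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
When $\theta=1$, the weight $w$ is the indicator of being a partial permutation. Then \eqref{eq:mult} remains true if ``touch'' is given the narrower meaning ``have a common position or a common value''. The same proof gives Theorem~\ref{thm:main} with the resulting value of $c$, which may be larger. This is the form of the bound used for uniform permutations in \cite[Section 8]{F18}.
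\end{remark}

\section{Dashed patterns}\label{sec:patterns}
We now prove Theorem~\ref{thm:patterns}. The plan, including the rationality argument in Step 3, is that of \cite[Section 6.3]{F13}; the simplification lies in Step 2. Implied constants depend only on $\theta$, $p$ and $\ell$.

\medskip\noindent\emph{Step 1: expansion of the cumulants.}
Let $\cA_N$ be the family of all sets of arcs $\{(i_1,s_1),\dots,(i_p,s_p)\}$ such that $i_1<\dots<i_p$, $i_{j+1}=i_j+1$ for $j\in X$, and $s_1,\dots,s_p$ are distinct and ordered like $\nu$. The conditions indexed by $X$ group the positions into $k$ \emph{runs}, each determined by any one of its entries. We have $O_N=\sum_{A\in\cA_N}B_A$, and so
\begin{equation}\label{eq:expand}
\kappa_\ell(O_N)=\sum_{A_1,\dots,A_\ell\in\cA_N}\kappa(B_{A_1},\dots,B_{A_\ell}).
\end{equation}

\medskip\noindent\emph{Step 2: counting the terms.}
We claim that the number of lists $(A_1,\dots,A_\ell)$ with given $e$ and $c$ is $O(N^{e+k\ell-(\ell-c)})$.

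At the cost of a factor $\ell!$, we may count only lists in which every set, except the first of each component of $G$, touches an earlier set. Let $n_h$ be the number of arcs of $A_h$ that lie in no earlier set, so that $\sum_hn_h=e$. Fix the numbers $n_h$ and the $c$ indices that start a component; there are $O(1)$ ways to do so.

Suppose $A_1,\dots,A_{h-1}$ are chosen, and call their endpoints \emph{old}. There are at most $2p\ell$ old integers. The positions of $A_h$ can be chosen in $O(N^k)$ ways. Its values can be chosen in $O(N^{n_h})$ ways, since at least $p-n_h$ of them are old. If $A_h$ has to touch an earlier set, we save a factor $N$:
\begin{itemize}
\item if one of its positions is old, the run of that position has only $O(1)$ possible locations;
\item if none is, then $n_h=p$, and yet one of its $p$ values is old.
\end{itemize}
This saving occurs for $\ell-c$ indices $h$, which proves the claim. Combining the claim with Theorem~\ref{thm:main} and \eqref{eq:expand}, and summing over $e$ and $c$, we obtain
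\begin{equation}\label{eq:cumO}
\kappa_\ell(O_N)=O\big(N^{(k-1)\ell+1}\big).
\end{equation}

\medskip\noindent\emph{Step 3: mean and variance.}
For $N\ge p$, the family $\cA_N$ has $\binom{N-|X|}{k}\binom Np$ members, all of them partial permutations. A member $A$ has $w(A)=1$ unless one of its values equals one of its positions, and this happens for $O(N^{k+p-1})$ members. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:mean}
\E\, O_N=\frac{N^k}{p!\,k!}+O(N^{k-1}).
\end{equation}

Now let $N\ge4p$, and write $\Var O_N=\sum_{A,A'\in\cA_N}\Cov(B_A,B_{A'})$. Let $v_1<\dots<v_n$ be the endpoints of $A\cup A'$, so that $n\le4p$. Define the \emph{type} of $(A,A')$ as the pair obtained by renaming each $v_j$ as $j$. The types are the pairs in $\cA_n^2$, for $n\le4p$, whose endpoints cover $[n]$. They form a finite set that does not depend on $N$.

By Lemma~\ref{lem:moments}, $\Cov(B_A,B_{A'})$ is a rational function of $N$ determined by the type. The pairs of a given type correspond to the lists $v_1<\dots<v_n$ in $[N]$ that satisfy the equalities $v_{j+1}=v_j+1$ imposed by the runs of $A$ and $A'$. If there are $d$ such equalities, the number of lists is $\binom{N-d}{n-d}$, a polynomial in $N$. Hence $N^{1-2k}\Var O_N$ is a rational function of $N$ for $N\ge4p$. It is bounded by \eqref{eq:cumO}, so it has a finite limit $V\ge0$.

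\medskip\noindent\emph{Step 4: conclusion.}
By Step 3, $\kappa_1(Z_N)\to0$ and $\kappa_2(Z_N)\to V$. By \eqref{eq:cumO}, $\kappa_\ell(Z_N)=O(N^{1-\ell/2})\to0$ for $\ell\ge3$. So all moments of $Z_N$ converge to those of $\mathcal N(0,V)$. This law is determined by its moments, and convergence in distribution follows \cite[Theorems 30.1 and 30.2]{Bi}.

Finally, put $Y_N=O_N/N^k$. By \eqref{eq:cumO},
\[
\E\big[(Y_N-\E Y_N)^4\big]=\kappa_4(Y_N)+3\kappa_2(Y_N)^2=O(N^{-2}).
\]
Markov's inequality and the Borel--Cantelli lemma show that $Y_N-\E Y_N\to0$ almost surely, whatever the coupling. With \eqref{eq:mean}, this completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AR} A. Abdesselam and V. Rivasseau, Trees, forests and jungles: a botanical garden for cluster expansions, in \emph{Constructive Physics}, Lecture Notes in Physics 446, Springer, 1995, 7--36.

\bibitem{BS} E. Babson and E. Steingr\'imsson, Generalized permutation patterns and a classification of the Mahonian statistics, \emph{S\'em. Lothar. Combin.} 44 (2000), B44b.

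\bibitem{Bi} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{BK} D. Brydges and T. Kennedy, Mayer expansions and the Hamilton--Jacobi equation, \emph{J. Stat. Phys.} 48 (1987), 19--49.

\bibitem{CCN} Y. Cardin, B. Collins and M. Nagatsu, Moments of centered monomials in random permutation matrices, arXiv:2612.13224.

\bibitem{CGL} B. Collins, R. Gurau and L. Lionni, The tensor Harish-Chandra--Itzykson--Zuber integral I: Weingarten calculus and a generalization of monotone Hurwitz numbers, arXiv:2010.13661.

\bibitem{EGV} B. Even, C. Giraud and N. Verzelen, Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables, arXiv:2507.07946.

\bibitem{Ew} W. J. Ewens, The sampling theory of selectively neutral alleles, \emph{Theoret. Population Biol.} 3 (1972), 87--112.

\bibitem{F13} V. F\'eray, Asymptotic behavior of some statistics in Ewens random permutations, \emph{Electron. J. Probab.} 18 (2013), no. 76; arXiv:1201.2157.

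\bibitem{F18} V. F\'eray, Weighted dependency graphs, \emph{Electron. J. Probab.} 23 (2018), no. 93; arXiv:1605.03836.

\bibitem{FK} V. F\'eray and M. S. Kammoun, Asymptotic normality of pattern counts in conjugacy classes, arXiv:2312.08756.

\bibitem{Ho} L. Hofer, A central limit theorem for vincular permutation patterns, arXiv:1704.00650.

\bibitem{Ka} M. S. Kammoun, Universality for random permutations and some other groups, arXiv:2012.05845.

\bibitem{MN} S. Matsumoto and J. Novak, Jucys--Murphy elements and unitary matrix integrals, \emph{Int. Math. Res. Not.} 2013, no. 2, 362--397.

\bibitem{Sn} P. \'Sniady, Gaussian fluctuations of characters of symmetric groups and of Young diagrams, \emph{Probab. Theory Related Fields} 136 (2006), 263--297.

\end{thebibliography}

\end{document}
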